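\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vd}{\mathbf{v}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}
\newcommand{\rsum}{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}[section]
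\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generalized formal degrees]{On the generalized formal degrees of non-tempered representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu proposed to extend the Schur orthogonality relations, and the formula for the formal degree in terms of the adjoint $\gamma$-factor, to all unitary representations by means of a height zeta integral.
We carry this out, with the exact constant, for the whole unitary dual of $\GL_n$ over any local field of characteristic $0$.
For split simple $p$-adic groups we prove the orthogonality relations for the Aubert duals of the discrete series.
On the other hand, we show that the extension is impossible in general: for one unitary representation of $\Sp_4$, the relations fail for all the usual heights.
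\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a local field $F$ of characteristic $0$, and $A$ the split component of its center.
Let $\pi$ be an irreducible representation of $G$.
Put $\Pi=\pi\otimes\pi^\vee$ and $\Pi'=\pi^\vee\otimes\pi$, with the diagonal action of $G$, and denote by $\tr$ the canonical invariant linear form on either space.
For $\xi=v_1\otimes v_2'\in\Pi$ and $\eta=v_1'\otimes v_2\in\Pi'$ we have
\begin{equation}\label{eq: coef}
\sprod{\Pi(g)\xi}{\eta}=\sprod{\pi(g)v_1}{v_1'}\sprod{\pi(g^{-1})v_2}{v_2'}.
\end{equation}
When $\pi$ is square-integrable, the Schur orthogonality relations say that the integral of \eqref{eq: coef} over $A\bs G$ is $d(\pi)^{-1}\tr\xi\tr\eta$, where $d(\pi)$ is the \emph{formal degree}.
Hiraga, Ichino and Ikeda \cite{HII} conjectured that $d(\pi)$ is an elementary multiple of $\abs{\gamma(0,\pi,\Ad,\psi)}$.

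For other representations the integral diverges.
Qiu \cite{Q1} proposed to insert a \emph{height} $\Delta$, a positive function which decays at infinity, and to study the meromorphic continuation of
\[
Z(s,\xi,\eta)=\int_{A\bs G}\sprod{\Pi(g)\xi}{\eta}\,\Delta(g)^s\,dg .
\]
The expectation is that for every unitary $\pi$ the leading term at $s=0$ satisfies the orthogonality relations, and that the resulting \emph{generalized formal degree} is still governed by the adjoint $\gamma$-factor.
We formulate this as follows:\footnote{The formulation and the normalizations are ours and are not quoted from \cite{Q1}. No result of that paper is used below.}
\begin{equation}\label{eq: Q}\tag{Q}
\lim_{s\to0}\gamma(s,\pi,\Ad,\psi)\,Z(s,\xi,\eta)=c\,\tr\xi\,\tr\eta\qquad\text{for a constant }c\ne0.
\end{equation}
Regularizations of this kind, with heights taken from the doubling method, also provide the local factors in Qiu's non-tempered period formulas of Ichino--Ikeda type (see \cite{Q2}).

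For a split semisimple $p$-adic group with hyperspecial subgroup $K$, a height will mean a function
\begin{equation}\label{eq: height}
\Delta(k\varpi^\mu k')=q^{-\sprod{\Lambda}{\mu}}\qquad(k,k'\in K,\ \mu\text{ dominant}),
\end{equation}
where $\Lambda$ is any real linear form which is positive on the non-zero dominant cocharacters.
This includes the inverse of the matrix norm in any faithful irreducible algebraic representation, as well as the doubling height of a symplectic group.

In this paper, we show that \eqref{eq: Q} is true for $\GL_n$ and false in general.

In \S\ref{s: gl}, we take $G=\GL_n$ and $\Delta(g)=\abs{\det g}/\|g\|^n$, with $F$ archimedean or not.
We prove \eqref{eq: Q} for every irreducible unitary representation, with
\[
c=(-1)^{r(\pi)}\,n\,\omega_\pi(-1)^{n-1},
\]
where $r(\pi)$ is the order of the pole of $L(s,\pi\times\pi^\vee)$ at $s=1$ (see Theorem \ref{thm: GL}).

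In \S\ref{s: simple}, after some preparation in \S\ref{s: reg}, we consider a split almost simple $p$-adic group and an arbitrary height.
Under a non-resonance condition on the exponents of $\pi$, we show that $Z(0,\cdot,\cdot)$ satisfies the orthogonality relations and that the generalized formal degree is an Euler characteristic (see Theorem \ref{thm: EP}).
In particular, the Aubert dual of any square-integrable $\pi$ has generalized formal degree $\pm d(\pi)$.

In \S\ref{s: sp}, we consider the unitary representation of $\Sp_4$ whose $L$-parameter comes from the Arthur parameter $\chi\boxtimes S_2\boxtimes S_2\oplus\mathbf 1$, where $\chi$ is the unramified quadratic character.
Its zeta integral is holomorphic at $s=0$, as the $\gamma$-factor predicts.
However, for no height \eqref{eq: height} is the value at $s=0$ an invariant form (see Theorem \ref{thm: Sp}).
Thus \eqref{eq: Q} fails, and the non-resonance condition cannot be dropped.

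Let us recall what was known.
The formal degree conjecture holds for $\GL_n$ \cite{HII}; the $p$-adic square-integrable case of Theorem \ref{thm: GL}, including the sign, is \cite[Theorem 2.1]{ILM}.
For tempered representations, asymptotic orthogonality relations for $K$-finite vectors were proved by Kazhdan--Yom Din \cite{KY} in the non-archimedean case and by Aubert--La Rosa \cite{AL} in the real case.
These results concern the main term of a positive integral.
For a non-tempered representation the point $s=0$ lies to the left of the abscissa of convergence, and positivity is lost.
To our knowledge, only particular examples had been treated in this case (cf.~\cite{Q1}).

The proof for $\GL_n$ compares two invariant forms: we realize $Z(s,\xi,\eta)$ as a matrix entry of the intertwining operator on $\pi\times\pi$, whose leading term is a scalar by the irreducibility of unitary induction.
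For square-integrable $\pi$ this realization goes back to Ol'shanskii \cite{Ol} and is used in \cite[\S4]{HII}.
The leading term of this operator for general $\pi$ is studied in \cite{KKKO, LM}.
Theorem \ref{thm: EP} rests on the support projections of Meyer--Solleveld \cite{MS}.
For the trivial representation it is a variant of Serre's relation between Poincar\'e series and Euler characteristics \cite{Se}.
The counterexample comes from an exact formula for the change of $Z(0,\xi,\eta)$ under translation.

\subsection*{Notation}

We identify algebraic groups with their groups of $F$-points.
Representations are smooth and admissible (Casselman--Wallach if $F$ is archimedean), and unitary means unitarizable.
Parabolic induction and the Jacquet functors $r_P$ are normalized.
We write $\omega_\pi$ for the central character of $\pi$ and $\delta_P$ for the modulus character of $P$.
Fix a non-trivial character $\psi$ of $F$ and give $F$ the self-dual measure.
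Local factors are those of $L$-parameters.
If $F$ is $p$-adic, $\OO$ is its ring of integers, $\varpi$ a uniformizer, and $q=\abs{\varpi}^{-1}$.

For a meromorphic family $T(s)$ and a non-zero meromorphic function $c(s)$, we write $T(s)\sim c(s)T_0$ if $c(s)^{-1}T(s)$ is holomorphic at $s=0$ with value $T_0$.

\section{General linear groups}\label{s: gl}

Let $G=\GL_n$.
We use the measures $dg=\abs{\det g}^{-n}\prod dg_{ij}$ on $G$ and $dz/\abs z$ on $A=F^*$.
For $x\in\mathrm M_n(F)$ let $\|x\|$ be $\max\abs{x_{ij}}$, $(\sum x_{ij}^2)^{1/2}$ or $\sum x_{ij}\bar x_{ij}$, according as $F$ is $p$-adic, real or complex.
Then $\Delta(g)=\abs{\det g}/\|g\|^n$ is a function on $A\bs G$.
We have $\gamma(s,\pi,\Ad,\psi)=\gamma(s,\pi\times\pi^\vee,\psi)/\gamma(s,\mathbf 1,\psi)$.

\begin{theorem}\label{thm: GL}
Let $\pi$ be an irreducible unitary representation of $\GL_n$, or more generally an irreducible representation such that $\pi\times\pi$ is irreducible.
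Then $Z(s,\xi,\eta)$ continues meromorphically to $\C$, and
\[
\lim_{s\to0}\gamma(s,\pi,\Ad,\psi)Z(s,\xi,\eta)=(-1)^{r(\pi)}\,n\,\omega_\pi(-1)^{n-1}\tr\xi\tr\eta,
\]
where $r(\pi)$ is the order of the pole of $L(s,\pi\times\pi^\vee)$ at $s=1$.
\end{theorem}

Here $\pi\times\pi$ is the induced representation of $\GL_{2n}$.
It is irreducible for unitary $\pi$ by \cite{Be} in the $p$-adic case and \cite{Vo, Ba} in the archimedean case.

We first recall the properties of intertwining operators that we need (see \cite[\S IV]{Wa}, \cite[Chapter 10]{Wl}).
Write $\pi[s]=\pi\otimes\abs{\det}^s$.
Let $M(\sigma,\sigma'):\sigma\times\sigma'\to\sigma'\times\sigma$ be the standard intertwining operator, defined with a permutation matrix and the self-dual measure on each matrix entry.
It is functorial in $\sigma,\sigma'$ and meromorphic in their twists.
More generally, for two orderings $O,O'$ of a finite family of essentially tempered irreducible representations, there is an operator $M_{O'|O}$ between the two induced representations.
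It is a product of operators $M(\sigma,\sigma')$, one for each pair which is transposed.
The following identities are identities of meromorphic functions of the twists.
\begin{enumerate}
\item[(a)] We have $M_{O''|O'}M_{O'|O}=\prod\kappa(\sigma,\sigma')\cdot M_{O''|O}$, where the product is over the pairs which are transposed twice, and $\kappa(\sigma,\sigma')$ is the scalar $M(\sigma',\sigma)M(\sigma,\sigma')$.
\item[(b)] By Shahidi \cite{Sh1, Sh2}, $\kappa(\sigma,\sigma')^{-1}=\gamma(0,\sigma\times\sigma'^\vee,\psi)\,\gamma(0,\sigma^\vee\times\sigma',\psi^{-1})$.
\item[(c)] $M(\sigma,\sigma')$ is holomorphic where the real exponent of $\sigma$ exceeds that of $\sigma'$. If the exponents in $O$ are strictly decreasing and $O'$ is the reverse ordering, then the image of the \emph{long operator} $M_{O'|O}$ is the Langlands quotient.
\end{enumerate}

Assume that $\pi\times\pi$ is irreducible.
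The leading Laurent coefficient of $M(\pi[s],\pi)$ at $s=0$ is an endomorphism of $\pi\times\pi$, hence a scalar.
Thus there is a non-zero monomial $c_\pi(s)=as^{-N}$ such that
\[
M(\pi[s],\pi)\sim c_\pi(s)\Id .
\]
It is unchanged if $\pi$ is twisted by a power of $\abs\det$.

\begin{lemma}\label{lem: entry}
The function $Z(s,\xi,\eta)$ is meromorphic, and
\[
Z(s,\xi,\eta)\sim\omega_\pi(-1)\,\gamma(ns,\mathbf 1,\psi)\,c_\pi(s)\cdot\tr\xi\tr\eta.
\]
\end{lemma}

\begin{proof}
Take $\xi,\eta$ as in \eqref{eq: coef}.
Choose $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$ and put $\Phi(x)=\phi(\|x\|)$.
Let $w=\sm0110$ and $u(x)=\sm1x01$ in $\GL_{2n}$.
There is an entire section $f_s$ of $\pi[s]\times\pi$, supported on the open Bruhat cell, with $f_s(wu(x))=\Phi(x)\,v_1\otimes v_2$.
For invertible $x$ we have
\[
wu(x)w=\sm{-x^{-1}}10x\,wu(x^{-1}).
\]
Let $\iota$ be the flip of $\pi\otimes\pi$.
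Substituting $g=x^{-1}$, we get for $\Re s\gg0$
\[
\iota\bigl(M(\pi[s],\pi)f_s(w)\bigr)=\int f_s(wu(x)w)\,dx
=\omega_\pi(-1)\int_G\Phi(g)\abs{\det g}^s\,\pi(g)v_1\otimes\pi(g^{-1})v_2\,dg.
\]
Pair this with $v_1'\otimes v_2'$ and integrate over $A$ first.
The right-hand side becomes
\[
\omega_\pi(-1)\,Z(s,\xi,\eta)\int_{F^*}\phi(\abs z)\abs z^{ns}\,\frac{dz}{\abs z},
\]
and the last integral is $\sim\gamma(ns,\mathbf 1,\psi)^{-1}$ by Tate's functional equation.
The left-hand side is meromorphic, and is $\sim c_\pi(s)\sprod{v_2}{v_1'}\sprod{v_1}{v_2'}$ since $f_0(w)=v_1\otimes v_2$.
\end{proof}

\begin{proposition}\label{prop: scalar}
We have $c_\pi(s)\sim(-1)^{r(\pi)}\omega_\pi(-1)^n\gamma(s,\pi\times\pi^\vee,\psi)^{-1}$.
\end{proposition}

\begin{proof}
We first assume that $\pi$ is tempered, so that $r(\pi)=0$.
This case is well known, but we include the argument in order to fix the sign.
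The parameter of $\pi\times\pi^\vee$ has trivial determinant, so (b) gives
\[
c_\pi(s)c_\pi(-s)\sim\gamma(s,\pi\times\pi^\vee,\psi)^{-1}\gamma(-s,\pi\times\pi^\vee,\psi)^{-1}.
\]
Hence $c_\pi(s)\sim\pm\gamma(s,\pi\times\pi^\vee,\psi)^{-1}$.
By temperedness, the zeta integral converges for $\Re s>0$.
Applying Lemma \ref{lem: entry} to the squared absolute value of a matrix coefficient, we see that $\omega_\pi(-1)c_\pi(s)>0$ for $s>0$.
On the other hand, for $0<s<1$ the number $\gamma(s,\pi\times\pi^\vee,\psi)$ is a positive multiple of
\[
\varepsilon(\tfrac12,\pi\times\pi^\vee,\psi)=\omega_\pi(-1)^{n-1}.
\]
For square-integrable $\pi$, this last equality is due to \cite{BH} in the $p$-adic case (it also follows from \cite[Theorem 2.1]{ILM}), and is immediate from the parameters in the archimedean case, where $n\le2$.
It extends to tempered $\pi$ by the identity $\varepsilon(\frac12,\varphi,\psi)\varepsilon(\frac12,\varphi^\vee,\psi)=\det\varphi(-1)$.
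This settles the tempered case.

In general, write $\pi$ as the Langlands quotient of $\tau_1\times\dots\times\tau_k$, where $\tau_i$ is an essentially tempered representation of $\GL_{n_i}$ and the exponents are strictly decreasing.
Let $J$ be the long operator of this standard module.
It factors as $J=\beta\alpha$, where $\alpha$ is a surjection onto $\pi$ and $\beta$ is an embedding of $\pi$.
Let $J_2\ne0$ be the long operator of the standard module $(\tau_1\times\tau_1)\times\dots\times(\tau_k\times\tau_k)$.
Put $a_i=\tau_i[s]$ and $b_i=\tau_i$, and consider the orderings
\begin{align*}
O_1&=(a_1,b_1,\dots,a_k,b_k), & O_2&=(a_1,\dots,a_k,b_1,\dots,b_k),\\
O_3&=(b_k,\dots,b_1,a_k,\dots,a_1), & O_4&=(b_k,a_k,\dots,b_1,a_1).
\end{align*}
We compute the leading term of $T(s)=M_{O_4|O_3}M_{O_3|O_2}M_{O_2|O_1}$ in two ways.

Each of the outer factors transposes exactly the pairs $(b_i,a_j)$ with $i<j$, and is holomorphic at $s=0$ by (c).
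By functoriality,
\[
M_{O_3|O_2}=(\beta\times\beta)\,M(\pi[s],\pi)\,(\alpha\times\alpha)\sim c_\pi(s)\,(J\times J).
\]
At $s=0$, the composite $M_{O_4|O_3}(J\times J)M_{O_2|O_1}$ transposes every pair of factors with distinct indices exactly once, and no other pair.
By (a) it is $J_2$.
Thus $T(s)\sim c_\pi(s)J_2$.

On the other hand, $T(s)$ transposes the pairs $(b_i,a_j)$ with $i<j$ three times and all other pairs once.
By (a) again,
\[
T(s)=\prod_{i<j}\kappa(a_j,b_i)\cdot M_{O_4|O_1'}\circ\bigl(M(a_1,b_1)\times\dots\times M(a_k,b_k)\bigr),
\]
where $O_1'=(b_1,a_1,\dots,b_k,a_k)$.
The operator $M_{O_4|O_1'}$ is holomorphic at $s=0$ with value $J_2$.
Comparing the two expressions, we obtain
\begin{equation}\label{eq: cpi}
c_\pi(s)\sim\prod_ic_{\tau_i}(s)\prod_{i<j}\kappa(a_j,b_i).
\end{equation}

Put $\epsilon_i=\omega_{\tau_i}(-1)$ and $\gamma_{ij}(s)=\gamma(s,\tau_i\times\tau_j^\vee,\psi)$.
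By the tempered case and (b),
\[
c_{\tau_i}(s)\sim\epsilon_i^{n_i}\gamma_{ii}(s)^{-1},\qquad
\kappa(a_j,b_i)=\epsilon_i^{n_j}\epsilon_j^{n_i}\,\gamma_{ji}(s)^{-1}\gamma_{ij}(-s)^{-1}.
\]
For $i<j$, the factor $L(s,\tau_i\times\tau_j^\vee)$ is holomorphic at $s=0$.
Therefore $\gamma_{ij}(-s)\sim(-1)^{r_{ij}}\gamma_{ij}(s)$, where $r_{ij}$ is the order of the pole of $L(s,\tau_j\times\tau_i^\vee)$ at $s=1$.
The remaining factors of $L(s,\pi\times\pi^\vee)$ are holomorphic at $s=1$, so that $\sum_{i<j}r_{ij}=r(\pi)$.
The proposition now follows from \eqref{eq: cpi}.
\end{proof}

Since $\gamma(ns,\mathbf 1,\psi)\sim n\gamma(s,\mathbf 1,\psi)$, Theorem \ref{thm: GL} follows from Lemma \ref{lem: entry} and Proposition \ref{prop: scalar}.

\begin{remark}
Let $F$ be $p$-adic.
The Aubert involution preserves the $\gamma$-factor and the irreducibility of $\pi\times\pi$.
Hence it preserves the generalized formal degree up to sign.
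If $\pi$ is the Speh representation built from $b$ segments of length $a$, then $L(s,\pi\times\pi^\vee)$ has a pole of order $\sum_{i=0}^{a-1}\max(b-i-m,0)$ at $s=m\in\{0,1\}$.
Thus the zeta integral has a pole of exact order $\min(a,b)-1$ at $s=0$.
\end{remark}

\section{Regularized integrals}\label{s: reg}

From now on $F$ is $p$-adic and $G$ is split and semisimple.
Fix a Borel subgroup $B$ and a split maximal torus in it, and give $K=G(\OO)$ volume $1$.
For a simple root $\alpha_i$, let $P_i$ be the standard maximal parabolic subgroup whose Levi component omits $\alpha_i$.
Let $\nu_i$ be the smallest non-zero dominant cocharacter which is central in this Levi component.
We say that a statement holds \emph{for $i$-deep $\mu$} if it holds for all dominant $\mu$ with $\sprod{\alpha_i}\mu$ sufficiently large.
Recall from \cite{Ma} that
\begin{equation}\label{eq: vol}
\vol(K\varpi^\mu K)=\delta_B(\varpi^\mu)^{-1}\,W(q^{-1})/W_\mu(q^{-1}),
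\end{equation}
where $W$ and $W_\mu$ are the Poincar\'e polynomials of the Weyl group and of the stabilizer of $\mu$.

Let $h:G\to\R$ and $f:G\to\C$ be bi-invariant under an open subgroup.
We call $h$ a \emph{gauge} if there are $\lambda_i>0$ such that, for any $x,y\in G$ and any $i$,
\[
h(x\varpi^{\mu+\nu_i}y)=h(x\varpi^\mu y)+\lambda_i\qquad\text{for $i$-deep $\mu$}.
\]
Left and right translates of gauges are gauges.
Let $S_i$ be the shift $\mu\mapsto\mu+\nu_i$.
We call $f$ \emph{regularizable} if there are monic polynomials $R_i$ with $R_i(1)\ne0$ such that, for any $k,k'\in K$, the function
$\mu\mapsto\vol(K\varpi^\mu K)f(k\varpi^\mu k')$ is killed by $R_i(S_i)$ for $i$-deep $\mu$.

\begin{lemma}\label{lem: reg}
Let $f$ be regularizable and $h$ a gauge.
Then $\int_Gf(g)q^{-sh(g)}\,dg$ converges absolutely for $\Re s\gg0$ and continues meromorphically to $\C$.
It is holomorphic at $s=0$, and its value $\int^*_Gf$ there does not depend on $h$.
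\end{lemma}

\begin{proof}
The set of dominant cocharacters is a finite disjoint union of sets of the form $\{\mu_0+\sum n_i\nu_i:n_i\ge0\}$.
By the Cartan decomposition, the integral is a finite linear combination of sums $\sum_nF_s(n)$, where
\[
F_s(n)=\vol(K\varpi^\mu K)f(k\varpi^\mu k')q^{-sh(k\varpi^\mu k')},\qquad\mu=\mu_0+\textstyle\sum n_i\nu_i.
\]
Let $R_i^*(X)=X^{\deg R_i}R_i(X^{-1})$.
By the assumptions,
\[
\prod_iR_i^*(q^{-s\lambda_i}X_i)\cdot\sum_nF_s(n)X^n
\]
is a polynomial in the $X_i$, of degree bounded independently of $s$, whose coefficients are entire in $s$.
At $s=0$ it does not involve $h$.
Since $R_i^*(0)$ and $R_i^*(1)$ are non-zero, the lemma follows on putting $X_i=1$.
\end{proof}

Let $\mathcal B$ be the building of $G$ and $o$ the vertex fixed by $K$.
Let $\vd(z',z)$ be the vector distance on $\mathcal B$, with values in the closed dominant chamber, normalized by $\vd(o,\varpi^\mu o)=\mu$.
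For a standard Levi subgroup $M$, let $\mathcal B_M\subset\mathcal B$ be its extended building and $\vd_M$ the vector distance on it.

\begin{lemma}\label{lem: gauge}
Let $P_i=MU$, and let $M\bar U$ be the opposite parabolic subgroup.
Write $z,z'\in\mathcal B$ as $z=uz_0$ and $z'=\bar uz_0'$ with $u\in U$, $\bar u\in\bar U$ and $z_0,z_0'\in\mathcal B_M$.
Then
\begin{equation}\label{eq: vd}
\vd(z',\varpi^\mu z)=\vd_M(z_0',\varpi^\mu z_0)\qquad\text{for $i$-deep $\mu$}.
\end{equation}
In particular, for $\Lambda$ as in \eqref{eq: height}, the function $g\mapsto\sprod\Lambda{\vd(o,gz)}$ is a gauge with $\lambda_i=\sprod\Lambda{\nu_i}$.
\end{lemma}

\begin{proof}
For $i$-deep $\mu$, the element $\varpi^\mu u\varpi^{-\mu}$ fixes $z'$ and $\varpi^{-\mu}\bar u\varpi^\mu$ fixes $z_0$.
Hence $\vd(z',\varpi^\mu z)=\vd(z_0',\varpi^\mu z_0)$.
The right-hand side of \eqref{eq: vd} is dominant for $M$ and at bounded distance from $\mu$.
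It is therefore dominant for $G$ when $\mu$ is $i$-deep, which gives \eqref{eq: vd}.
Finally, since $\nu_i$ is central in $M$, replacing $\mu$ by $\mu+\nu_i$ adds $\nu_i$ to the right-hand side.
\end{proof}

Let $\pi$ be irreducible and $P=P_i$.
Put $\Pi_P=r_P(\pi)\otimes r_P(\pi^\vee)$.
Let $j_P:\Pi\to\Pi_P$ and $\bar j_P:\Pi'\to r_{\bar P}(\pi^\vee)\otimes r_{\bar P}(\pi)$ be the projections.
Casselman's theorem \cite[\S4]{Ca}, applied to $\pi$ and to $\pi^\vee$, puts their targets in duality and gives
\begin{equation}\label{eq: cas}
\sprod{\Pi(\varpi^\mu)\xi}\eta=\delta_P(\varpi^\mu)\sprod{\Pi_P(\varpi^\mu)j_P\xi}{\bar j_P\eta}\qquad\text{for $i$-deep $\mu$}.
\end{equation}

\section{Split simple groups --- the non-resonant case}\label{s: simple}

In this section $G$ is almost simple.
We call an irreducible representation $\pi$ \emph{non-resonant} if, for every $i$, the operator $\Pi_{P_i}(\varpi^{\nu_i})$ does not have the eigenvalue $1$.

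For a facet $\mathcal F$ of $\mathcal B$, let $G_{\mathcal F}$ be its stabilizer and $U_{\mathcal F}=U^{(e)}_{\mathcal F}$ the congruence subgroup of Schneider--Stuhler \cite[\S I.2]{SS}.
Choose the level $e$ so that $\pi^{U_o}\ne0$, and set
\[
\operatorname{ep}(\pi)=\sum_{\mathcal F}(-1)^{\dim\mathcal F}\,\frac{\dim\pi^{U_{\mathcal F}}}{\vol(G_{\mathcal F})},
\]
where $\mathcal F$ runs over representatives of the $G$-orbits of facets.

\begin{theorem}\label{thm: EP}
Let $\pi$ be non-resonant.
Then $\operatorname{ep}(\pi)\ne0$.
For any height \eqref{eq: height}, the function $Z(s,\xi,\eta)$ is holomorphic at $s=0$ and
\[
Z(0,\xi,\eta)=\operatorname{ep}(\pi)^{-1}\tr\xi\tr\eta .
\]
\end{theorem}

\begin{proof}
By \eqref{eq: vol} and \eqref{eq: cas}, the functions $\sprod{\Pi(g)\xi}\eta$ are regularizable.
By Lemmas \ref{lem: reg} and \ref{lem: gauge}, $Z(0,\xi,\eta)=\int^*_G\sprod{\Pi(g)\xi}\eta$.
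Translating $\xi$ or $\eta$ amounts to translating the gauge, so this form is $G\times G$-invariant.
By Schur's lemma it equals $c\tr\xi\tr\eta$ for some $c\in\C$.
We need to show that $c\operatorname{ep}(\pi)=1$.

Let $\theta$ be the highest root and put $d_\theta(z',z)=\sprod\theta{\vd(z',z)}$.
On each apartment, $d_\theta$ is given by the norm $\max_\alpha\abs{\sprod\alpha\cdot}$, where $\alpha$ runs over the roots.
Hence, for an integer $m\ge0$, the ball $\Sigma_m=\{z:d_\theta(o,z)\le m\}$ is a finite subcomplex, and $\Sigma_0=\{o\}$.
Moreover $\Sigma_m$ is convex.
Indeed, let $z$ be a point of an apartment $\mathcal A$, and $r$ the retraction onto $\mathcal A$ centered at a chamber whose closure contains $z$.
On $\mathcal A$, the function $d_\theta(o,\cdot)$ dominates the convex function $d_\theta(r(o),\cdot)$ and agrees with it at $z$.
As $z$ is arbitrary, $d_\theta(o,\cdot)$ is convex on $\mathcal A$.

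Let $e_{\mathcal F}$ be the projection of $\pi$ onto $\pi^{U_{\mathcal F}}$.
By \cite[Theorem 2.12]{MS}, for a finite convex subcomplex $\Sigma$, the operator $\sum_{\mathcal F\subset\Sigma}(-1)^{\dim\mathcal F}e_{\mathcal F}$ is an idempotent whose image is the sum of the spaces $\pi^{U_z}$ over the vertices $z$ of $\Sigma$.
Choose $v\in\pi^{U_o}$ and $v'\in\pi^\vee$ with $\sprod v{v'}=1$.
Let $m(\mathcal F)$ be the least $m$ such that $\mathcal F\subset\Sigma_m$.
Then the sum of $(-1)^{\dim\mathcal F}\sprod{e_{\mathcal F}v}{v'}$ over the facets with $m(\mathcal F)=m$ is $1$ for $m=0$ and $0$ for $m>0$.
Therefore, summing over all facets,
\begin{equation}\label{eq: sumrule}
\sum_{\mathcal F}(-1)^{\dim\mathcal F}\sprod{e_{\mathcal F}v}{v'}\,q^{-sm(\mathcal F)}=1,
\end{equation}
provided that the sum converges absolutely.

We now sum \eqref{eq: sumrule} orbit by orbit.
Let $(u_l)$ be a basis of $\pi^{U_{\mathcal F}}$ and $(u_l')$ the dual basis of $(\pi^\vee)^{U_{\mathcal F}}$.
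Since $e_{g\mathcal F}=\pi(g)e_{\mathcal F}\pi(g^{-1})$, the orbit of $\mathcal F$ contributes
\[
\frac{(-1)^{\dim\mathcal F}}{\vol(G_{\mathcal F})}\sum_l\int_G\sprod{\pi(g)u_l}{v'}\sprod{\pi(g^{-1})v}{u_l'}\,q^{-sm(g\mathcal F)}\,dg .
\]
We have $m(g\mathcal F)=\lceil\max_zd_\theta(o,gz)\rceil$, where $z$ runs over the vertices of $\mathcal F$.
This is a gauge by Lemma \ref{lem: gauge}, because the numbers $\sprod\theta{\nu_i}$ are positive integers which do not depend on $z$.
By Lemma \ref{lem: reg}, each integral converges absolutely for $\Re s\gg0$, which justifies \eqref{eq: sumrule}, and its continuation takes the value $c$ at $s=0$.
Thus \eqref{eq: sumrule} gives $c\operatorname{ep}(\pi)=1$.
\end{proof}

\begin{corollary}\label{cor: aubert}
Let $\pi$ be an irreducible square-integrable representation with cuspidal support on a Levi subgroup $L$, and let $\hat\pi$ be its Aubert dual.
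Then, for any height, the zeta integral of $\hat\pi$ satisfies
\[
Z(0,\xi,\eta)=(-1)^{\dim Z(L)}\,d(\pi)^{-1}\tr\xi\tr\eta,
\]
where $Z(L)$ is the center of $L$.
\end{corollary}

\begin{proof}
By Casselman's criterion, the eigenvalues of $\varpi^{\nu_i}$ on $r_{P_i}(\pi)$ and $r_{P_i}(\pi^\vee)$ have absolute value less than $1$.
By \cite[Th\'eor\`eme 1.7]{Au}, the central exponents of $r_{P_i}(\hat\pi)$ are those of $r_{\bar P_i}(\pi)=r_{P_i}(\pi^\vee)^\vee$, and similarly for $\hat\pi^\vee$.
Hence $\pi$ and $\hat\pi$ are both non-resonant, and Theorem \ref{thm: EP} gives $\operatorname{ep}(\pi)=d(\pi)$.

In the Grothendieck group, $\hat\pi-(-1)^{\dim Z(L)}\pi$ is a combination of properly induced representations $V$ of finite length \cite{Au}.
It remains to see that $\operatorname{ep}(V)=0$ for large $e$.
Now $\operatorname{ep}(V)$ is the value at the identity of the Euler--Poincar\'e function $f_V$ of \cite[\S III.4]{SS}.
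By [loc.~cit.], the trace of $f_V$ on an irreducible representation $V'$ is $\sum(-1)^i\dim\operatorname{Ext}^i(V,V')$, which vanishes for properly induced $V$.
The Plancherel formula gives $f_V(1)=0$.
\end{proof}

Thus the formal degree conjecture for $\pi$ implies the same formula, up to an explicit sign, for $\hat\pi$.
See \cite{ILM} and \cite{BP} for this conjecture for orthogonal and symplectic groups.

\section{The symplectic group of rank two --- a counterexample}\label{s: sp}

Let $G=\Sp_4$.
The dominant cocharacters are the pairs $\mu=(\mu_1,\mu_2)$ with $\mu_1\ge\mu_2\ge0$.
A height is given by $\sprod\Lambda\mu=b_1\mu_1+b_2\mu_2$ with $b_1>0$ and $b_1+b_2>0$.
The matrix norm corresponds to $(b_1,b_2)=(1,0)$ and the doubling height to $(1,1)$.
Let $Q$ be the Siegel parabolic subgroup, and $P=MU$ the Klingen parabolic subgroup, with $M=F^*\times\SL_2$.

Let $\chi$ be the unramified character of $F^*$ of order $2$, and consider the representations
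\[
\tau_+=\chi(\det)\abs\det^{1/2},\qquad\tau_-=\chi(\det)\abs\det^{-1/2}\St
\]
of $\GL_2$, where $\St$ is the Steinberg representation.
Let $\pi$ be the Langlands quotient of $\Ind_Q^G(\tau_-^\vee)$.
It is the restriction to $\Sp_4$ of a representation of $\operatorname{GSp}_4$ of type Vb.
By \cite{ST} (see also \cite[Tables A.2--A.4]{RS}), $\pi$ is unitary and
\begin{equation}\label{eq: jac}
r_Q(\pi)=\tau_+\oplus\tau_-,\qquad r_P(\pi)=\chi\otimes\sigma,
\end{equation}
where $\sigma=\Ind(\chi\abs{\,\cdot\,})$ is an irreducible principal series representation of $\SL_2$.
Since the Langlands data are real, $\pi^\vee\simeq\bar\pi\simeq\pi$.
The characters $\mathbf 1$ and $\abs{\,\cdot\,}$ each occur twice in the semisimplification of the adjoint Weil--Deligne representation.
Hence $\gamma(s,\pi,\Ad,\psi)$ is holomorphic and non-zero at $s=0$.

\begin{theorem}\label{thm: Sp}
For this $\pi$ and any height \eqref{eq: height}, the function $Z(s,\xi,\eta)$ is holomorphic at $s=0$.
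There exist $\xi$, $\eta$ and $x\in G$ such that $Z(0,\Pi(x)\xi,\eta)\ne Z(0,\xi,\eta)$.
In particular, the leading term of the zeta integral is not proportional to $\tr\xi\tr\eta$, and \eqref{eq: Q} is false.
\end{theorem}

Since the height is bi-$K$-invariant, we may assume that $\eta$ is $K$-invariant.
We have $\Pi_P=\sigma\otimes\sigma^\vee$, with $F^*$ acting trivially.
We regard $X\in\Pi_P$ and $Y=\bar j_P\eta$ as operators of finite rank on $\sigma$, so that their pairing is $\tr(XY)$.
The operator $Y$ commutes with $K_0=\SL_2(\OO)$.

Let $d$ be the distance on the tree of $\SL_2$, let $o$ also denote the vertex fixed by $K_0$, and let $\mathcal T=\SL_2\cdot o$ be the set of vertices at even distance from $o$.
The number of vertices at distance $2n>0$ is $N(n)=(1+q^{-1})q^{2n}$; put $N(0)=1$.
Define a function on $\mathcal T$ and a function on $G$ by
\[
\Phi_X(m^{-1}o)=\tr\bigl(\sigma(m)X\sigma(m)^{-1}Y\bigr),\qquad D_\xi(g)=\tr\bigl(j_P(\Pi(g)\xi)\bigr).
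\]
Note that $D_\xi(pg)=\delta_P(p)D_\xi(g)$ for $p\in P$.
For functions on $\mathcal T$ we write $\rsum_y$ for the regularized integral over $\SL_2$.

\begin{lemma}\label{lem: tree}
\begin{enumerate}
\item The functions $\Phi_X$ are regularizable, and $\rsum_y\Phi_X(y)=\ell(Y)\tr X$ for a constant $\ell(Y)$.
\item We have $\int_KD_\xi(k)\,dk=0$ for all $\xi\in\Pi$. Also, $\tr Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components $\tau_\pm\otimes\tau_\mp\simeq\St$ of $\Pi_Q$ have no non-zero $\GL_2(\OO)$-fixed vector.
Hence they pair trivially with $\bar j_Q\eta$.
On the other two components, $\varpi^{(1,1)}$ acts by $q^{\pm2}$.
Let $S$ be the shift by $(1,1)$.
By \eqref{eq: vol} and \eqref{eq: cas}, for every $\xi$,
\begin{equation}\label{eq: rec}
(S-q^2)(S-q^{-2})\text{ kills }\vol(K\varpi^\mu K)\sprod{\Pi(\varpi^\mu)\xi}\eta\text{ for }\mu_2\gg0.
\end{equation}
The same two formulas, applied to $P$, give for $\mu=(n+l,n)$ with $l\gg0$ and any $n\ge0$
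\begin{equation}\label{eq: ray}
\vol(K\varpi^\mu K)\sprod{\Pi(\varpi^\mu)\xi}\eta=C\,N(n)\,\Phi_{j_P\xi}(y_n).
\end{equation}
Here $y_n=\diag(\varpi^{-n},\varpi^n)o$ and $C=W(q^{-1})/(1+q^{-1})$.
Since $j_P$ is surjective, all $\Phi_X$ are regularizable.
By Lemma \ref{lem: reg} for $\SL_2$, the linear form $X\mapsto\rsum_y\Phi_X(y)$ is $\SL_2$-invariant.
As $\sigma$ is irreducible, this proves the first part.

For the second part we may assume that $\xi$ is $K$-invariant, and we must show that $X=j_P\xi$ has trace zero.
Realize $\sigma$ and $\sigma^\vee$ as $\Ind(\chi\abs{\,\cdot\,}^{\pm1})$, paired by integration over $K_0$.
Since $X$ is $K_0$-invariant, $\tr X$ is obtained by evaluating both factors at the identity.
These two evaluations are linear forms on $\pi$ and $\pi^\vee$ which correspond to the exponents $\chi\otimes\chi\abs{\,\cdot\,}$ and $\chi\otimes\chi\abs{\,\cdot\,}^{-1}$ along $B$.
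By \eqref{eq: jac}, they factor through $\tau_+$ and $\tau_-$ respectively.
But the image of $\xi$ in $\tau_+\otimes\tau_-$ is zero, so $\tr X=0$.
The same argument with the opposite parabolic subgroups gives $\tr Y=0$.
\end{proof}

For $g\in U\cdot(a,m)\cdot K$ with $(a,m)\in M$, let $t(g)$ be the valuation of $a$ and let $y(g)=mo\in\mathcal T$.
For $x\in G$, $k\in K$ and $y\in\mathcal T$, put
\[
E_x(k,y)=b_1t(kx)+\tfrac12b_2\bigl(d(y,y(kx))-d(y,o)\bigr).
\]
For fixed $x$, this depends only on $k$ modulo an open subgroup and on an initial segment, of bounded length, of the path from $o$ to $y$.
In particular, multiplication by any function of $E_x(k,\cdot)$ preserves regularizability.

\begin{proposition}\label{prop: defect}
The function $Z(s,\xi,\eta)$ is holomorphic at $s=0$.
With $X(k)=j_P(\Pi(k)\xi)$, we have
\begin{equation}\label{eq: defect}
Z(0,\Pi(x^{-1})\xi,\eta)-Z(0,\xi,\eta)=-\frac C{b_1}\int_K\rsum_y\Phi_{X(k)}(y)\,E_x(k,y)\,dk.
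\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta=q^{-h}$.
By a change of variable and the Cartan decomposition,
\[
Z(s,\Pi(x^{-1})\xi,\eta)=\sum_{l,n\ge0}\vol(K\varpi^\mu K)\int_K\sprod{\Pi(\varpi^\mu k)\xi}\eta\,q^{-sh(\varpi^\mu kx)}\,dk,
\]
where $\mu=(n+l,n)$.
Choose $l_0$ large in terms of $x$, $\xi$ and $\eta$.
Let $A_x(s)$ be the contribution of $l<l_0$.
By \eqref{eq: rec} and the proof of Lemma \ref{lem: reg}, it is holomorphic at $s=0$ and $A_x(0)=A_1(0)$.

For $l\ge l_0$, formula \eqref{eq: vd} gives
\[
h(\varpi^\mu kx)=b_1l+(b_1+b_2)n+E_x(k,y_n).
\]
Insert this and \eqref{eq: ray}, replace $k$ by $k_0k$, and average over $k_0\in K_0$.
Since $K_0$ is transitive on each sphere about $o$, we obtain
\[
Z(s,\Pi(x^{-1})\xi,\eta)=A_x(s)+\frac{Cq^{-sb_1l_0}}{1-q^{-sb_1}}\,B_x(s),
\]
where
\[
B_x(s)=\int_K\sum_{y\in\mathcal T}\Phi_{X(k)}(y)\,q^{-sE_x(k,y)}\,q^{-s(b_1+b_2)d(y,o)/2}\,dk.
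\]
Split the sum according to the finitely many values of $E_x$.
Then Lemmas \ref{lem: reg} and \ref{lem: tree} show that $B_x$ is holomorphic at $s=0$ and that
\[
B_x(0)=\ell(Y)\int_KD_\xi(k)\,dk=0.
\]
This proves the first assertion.
Since $E_1=0$, the same splitting shows that $B_x'(0)-B_1'(0)$ is $-\log q$ times the integral in \eqref{eq: defect}.
The second assertion follows.
\end{proof}

We now choose $\eta$.
By \eqref{eq: jac}, $\pi$ has a non-zero Iwahori-fixed vector $v$.
Identify $\pi^\vee$ with $\bar\pi$, and let $\xi_0$ and $\eta$ be the averages over $K$ of $v\otimes\bar v$ and $\bar v\otimes v$.
Put $X_0=j_P\xi_0$.

\begin{lemma}\label{lem: nonzero}
For this choice, $\Phi_{X_0}\ge0$, $\Phi_{X_0}(o)>0$, and $\ell(Y)\ne0$.
\end{lemma}

\begin{proof}
The function $\sprod{\Pi(g)\xi_0}\eta$ is the $K\times K$-average of $\abs{\sprod{\pi(g)v}{\bar v}}^2$.
Hence $\Phi_{X_0}\ge0$ by \eqref{eq: ray}.

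Let $v_k$ be the image of $\pi(k)v$ in $r_P(\pi)$.
By Frobenius reciprocity, $v_k\ne0$ for some $k\in K$.
Thus $X_0=\int_Kv_k\otimes\bar v_k\,dk$ is non-zero, and similarly $Y\ne0$.
The vectors $v_k$ are fixed by the first congruence subgroup of $K_0$.
The space of such vectors in $\sigma$ is the sum of the trivial representation and the $q$-dimensional Steinberg representation of $\SL_2(\mathbb F_q)$.
Let $p_0$ and $p_1$ be the corresponding projections.
The operators $X_0$ and $Y$ are combinations of $p_0$ and $p_1$, and have trace zero by Lemma \ref{lem: tree}.
So both are non-zero multiples of $p_0-q^{-1}p_1$.
In particular $\Phi_{X_0}(o)=\tr(X_0Y)\ne0$.

It remains to compute $\ell(Y)=\rsum_y\Phi_{p_0}(y)$ for $Y=p_0-q^{-1}p_1$.
Extend $\sigma$ to the unramified representation of $\PGL_2$ with Satake parameters $(iq^{1/2})^{\pm1}$, where $i=\sqrt{-1}$.
It carries an invariant symmetric bilinear form.
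Let $e_o$ be a spherical vector with $\sprod{e_o}{e_o}=1$, and put $e_{go}=\sigma(g)e_o$.
Then $\sprod{e_y}{e_{y'}}=\varphi(d(y,y'))$, where by Macdonald's formula
\[
\varphi(u)=i^u\bigl(c_++c_-(-q)^{-u}\bigr),\qquad c_+=\frac{q^2+1}{(q+1)^2},\qquad c_-=\frac{2q}{(q+1)^2}.
\]
Let $y\in\mathcal T$ be at distance $u>0$ from $o$, and let $o'$ be the neighbor of $o$ towards $y$.
The vector $p_1e_y$ is fixed by the Iwahori subgroup of the edge $\{o,o'\}$.
It is therefore a multiple of $\epsilon=e_{o'}-\varphi(1)e_o$.
We have
\[
\sprod\epsilon\epsilon=1-\varphi(1)^2=2c_+,\qquad
\sprod\epsilon{e_y}=\varphi(u-1)-\varphi(1)\varphi(u)=i^{u-1}(q+1)c_+c_-(1-q^{-u}).
\]
Hence $\sprod{p_1e_y}{e_y}=\sprod\epsilon{e_y}^2/\sprod\epsilon\epsilon=-qc_+c_-(1-q^{-u})^2$.
Using $c_++c_-=1$, we get
\[
\Phi_{p_0}(y)=\sprod{Ye_y}{e_y}=(c_++c_-q^{-u})^2+c_+c_-(1-q^{-u})^2=c_++c_-q^{-2u}.
\]
Since $\Phi_{p_0}(o)=1$, it follows that
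\[
\ell(Y)=1+(1+q^{-1})\Bigl(\frac{c_+q^2}{1-q^2}+\frac{c_-}{q^2-1}\Bigr)=\frac{q-1}{(q+1)^2}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Sp}]
By Proposition \ref{prop: defect}, it suffices to find $\xi$ and $x$ for which the integral in \eqref{eq: defect} is non-zero.

We first assume that $b_2\ne0$.
Take $\xi=\xi_0$, so that $X(k)=X_0$, and take $x\in\SL_2\subset M$ with $xo\ne o$.
Put
\[
H(y)=\int_K\bigl(d(y,y(kx))-d(y,o)\bigr)\,dk.
\]
The integrand is $d(o,y(kx))$ minus twice the length of the common part of the paths from $o$ to $y$ and to $y(kx)$.
The distribution of $y(kx)$ is $K_0$-invariant, finitely supported, and not concentrated at $o$.
Hence $H$ is a non-increasing function of $d(y,o)$, equal to a constant $H_\infty$ outside a finite set, and $H(o)>H_\infty$.
Since $\rsum_y\Phi_{X_0}(y)=\ell(Y)\tr X_0=0$, constants do not contribute, and the integral in \eqref{eq: defect} is the finite sum
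\[
\tfrac12b_2\sum_y\Phi_{X_0}(y)\bigl(H(y)-H_\infty\bigr).
\]
This is non-zero by Lemma \ref{lem: nonzero}.

Now assume that $b_2=0$.
By Lemma \ref{lem: tree}, the integral in \eqref{eq: defect} is
\begin{equation}\label{eq: last}
b_1\,\ell(Y)\int_Kt(kx)\,D_\xi(k)\,dk.
\end{equation}
Since $j_P$ is surjective, $\xi\mapsto D_\xi$ is a non-zero $G$-map from $\Pi$ to the contragredient of $C^\infty(P\bs G)$.
The annihilator of its image is a proper subrepresentation of $C^\infty(P\bs G)$, and it contains the constants by Lemma \ref{lem: tree}.
As $P$ is maximal, $C^\infty(P\bs G)/\C$ is irreducible \cite[Chapter X, \S4]{BW}.
So the annihilator consists of the constants only.
Take $x=\varpi^{(1,0)}$.
The function $k\mapsto t(kx)$ on $(P\cap K)\bs K=P\bs G$ takes the value $1$ at the identity and $-1$ at the longest Weyl element, so it is not constant.
Since $\ell(Y)\ne0$, the expression \eqref{eq: last} is non-zero for some $\xi$.
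This completes the proof.
\end{proof}

\begin{thebibliography}{KKKO}

\bibitem[Au]{Au} A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. 347 (1995); erratum, 348 (1996).

\bibitem[AL]{AL} A.-M. Aubert and A. F. La Rosa, \emph{On Kazhdan--Yom Din asymptotic Schur orthogonality for $K$-finite matrix coefficients}, arXiv:2304.11417.

\bibitem[Ba]{Ba} E. M. Baruch, \emph{A proof of Kirillov's conjecture}, Ann. of Math. 158 (2003).

\bibitem[Be]{Be} J. Bernstein, \emph{$P$-invariant distributions on $\GL(N)$ and the classification of unitary representations of $\GL(N)$ (non-archimedean case)}, in Lecture Notes in Math. 1041, Springer, 1984.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{The Hiraga--Ichino--Ikeda conjecture on formal degrees for classical groups}, arXiv:2508.08470.

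\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{Calculs de facteurs epsilon de paires pour $\GL_n$ sur un corps local, I}, Bull. London Math. Soc. 31 (1999).

\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[HII]{HII} K. Hiraga, A. Ichino and T. Ikeda, \emph{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. 21 (2008), 283--304; erratum, 1211--1213.

\bibitem[ILM]{ILM} A. Ichino, E. Lapid and Z. Mao, \emph{On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. 166 (2017), 1301--1348.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

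\bibitem[KY]{KY} D. Kazhdan and A. Yom Din, \emph{On tempered representations}, arXiv:2111.11970.

\bibitem[LM]{LM} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[MS]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[Ol]{Ol} G. I. Ol'shanskii, \emph{Intertwining operators and complementary series in the class of representations induced from parabolic subgroups of the general linear group over a locally compact division algebra}, Math. USSR-Sb. 22 (1974).

\bibitem[Q1]{Q1} Y. Qiu, \emph{Generalized formal degree}, Int. Math. Res. Not. (2012), no. 2, 239--298.

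\bibitem[Q2]{Q2} Y. Qiu, \emph{The Bessel period functional on $\SO_5$: the nontempered case}, arXiv:1312.5793.

\bibitem[RS]{RS} B. Roberts and R. Schmidt, \emph{Local newforms for $\operatorname{GSp}(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

\bibitem[ST]{ST} P. J. Sally and M. Tadi\'c, \emph{Induced representations and classifications for $\operatorname{GSp}(2,F)$ and $\Sp(2,F)$}, M\'em. Soc. Math. France 52 (1993).

\bibitem[SS]{SS} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Se]{Se} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in Ann. of Math. Studies 70, Princeton, 1971.

\bibitem[Sh1]{Sh1} F. Shahidi, \emph{Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$}, Amer. J. Math. 106 (1984).

\bibitem[Sh2]{Sh2} F. Shahidi, \emph{Local coefficients as Artin factors for real groups}, Duke Math. J. 52 (1985).

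\bibitem[Vo]{Vo} D. A. Vogan, \emph{The unitary dual of $\GL(n)$ over an archimedean field}, Invent. Math. 83 (1986).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Wl]{Wl} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
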